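\documentclass[journal,a4paper]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\cal C}}
\newcommand{\G}{{\cal G}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{On noncatastrophic encoders for multidimensional ring and group codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study convolutional codes over finite rings and finite groups whose codewords are indexed by $\Z^d$. For $d=1$ every such code has an encoder with a finite-window inverse, provided that nonlinear encoders are admitted. For $d\ge2$ this is known to fail. In this paper we determine the obstruction, for finite-window encoders that may be nonlinear and periodically varying. For $d=2$ and an arbitrary finite group, we show that every code is an invertible recoding of a differential code over a finite abelian group $\pi$. It follows that every two-dimensional code has a noncatastrophic encoder of full rate, that the least possible number of inputs per codeword is $|\pi|$, and that the rate and $\pi$ classify these codes completely. For ring codes in any dimension we prove a nonlinear counterpart of the Quillen--Suslin theorem: an invertible encoder exists if and only if no tail-biting version of the code has more codewords than the rate predicts. For two-dimensional codes over $\Z_{p^2}$ the noncatastrophic encoder can be taken shift-invariant, although it cannot always be a $p$-encoder.
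\end{abstract}

\section{Introduction}\label{sec_intro}

For a convolutional code over a field, catastrophicity is removed by changing the encoder. Over the ring $\Z_{p^r}$ there are codes all of whose linear encoders are catastrophic. Kuijper and Pinto~\cite{KP} argued that the fault lies with linearity and not with the code. They introduced $p$-encoders, whose inputs are the digits $0,\dots,p-1$ and whose rows form a $p$-generator sequence~\cite{VSR}: $p$ times each row is a combination of the later rows. They conjectured that every code has a noncatastrophic $p$-encoder. For unrestricted nonlinear encoders, the principle behind the conjecture holds over every finite group, by results of Kitchens~\cite{Kit} and of Forney and Trott~\cite{FT}. In this paper we ask what becomes of this principle when the time axis is replaced by $\Z^d$.

Let $\G$ be a finite group. A {\em $d$-dimensional code} over $\G$ is a closed shift-invariant subgroup $\C$ of $\G^{\Z^d}$ in which the finitely supported codewords are dense. Such codes are also called controllable group codes, or group shifts with dense homoclinic group. The main examples are the convolutional codes
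\begin{equation}\label{eq_code}
\C=\{uG(z) \mid u\in(\Z_m^k)^{\Z^d}\},
\end{equation}
where $G(z)$ is a $k\times n$ matrix over $R=\Z_m[z_1^{\pm1},\dots,z_d^{\pm1}]$ and $z_i$ is the $i$th shift.

Over a field the linear theory is well developed. An encoder with a polynomial inverse exists exactly when the dual module of the code is projective, by the Quillen--Suslin theorem~\cite{YP,Swan}. For $d=2$ there is always an encoder with the weaker property of being factor prime, see Fornasini and Valcher~\cite{FV}. The work closest to ours is that of Boyle and Schraudner~\cite{BS}. They proved partial extensions of Kitchens' theorem to $\Z^d$, and classified the abelian codes up to the coarse relation of being homomorphic images of each other. They also showed that for $d\ge 2$ a code need not be conjugate to a full shift, even over a field. To our knowledge, no classification under invertible nonlinear maps, and no criterion for an invertible encoder over a ring, has been given for any $d\ge2$.

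We obtain both, for maps that commute with the shifts in some lattice $N\Z^d$. These are the multidimensional form of periodically time-varying encoders. Our results are as follows.
\begin{enumerate}
\item Every two-dimensional code over a finite group has a noncatastrophic encoder of full rate. Its only ambiguity is a global ``phase'' in a finite abelian group $\pi(\C)$, and no encoder has less ambiguity. Two codes are equivalent if and only if they have the same rate and isomorphic groups $\pi$ (Theorems~\ref{thm_normal} and~\ref{thm_class}).
\item In every dimension, a code over a finite ring has an invertible encoder if and only if it has the same numbers of periodic points as a full shift. This is equivalent to a decidable condition on its dual module (Theorem~\ref{thm_ring}).
\item For $d=2$ the group $\pi(\C)$ can be read off from $G(z)$. Over $\Z_{p^2}$ the encoder in 1) can be taken shift-invariant (Theorem~\ref{thm_p2}). It cannot always be a $p$-encoder (Example~\ref{ex_carry}).
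\end{enumerate}
We do not prove that shift-invariant encoders suffice in general; see Section~\ref{sec_con}.

Several ideas have antecedents. The group $\pi(\C)$ plays the role of the fundamental group of Geller and Propp~\cite{GP}, and Lemma~\ref{lem_lift} is a form of the known triviality of cocycles of full shifts~\cite{Sch}. The towers of Appendix~A generalize $p$-generator sequences. Passing to a sublattice and analysing string-like words is familiar from the classification of two-dimensional quantum stabilizer codes by Bomb\'{\i}n~\cite{Bom} and Haah~\cite{Haah}, which is linear over a prime field.

\section{Preliminaries}\label{sec_prelim}

We write $\G$ multiplicatively and denote the shift by $v\in\Z^d$ by $\sigma^v$. A {\em box} is a product of finite intervals, and $B^{+w}$ is the box $B$ enlarged by $w$ on all sides. The group of finitely supported codewords is denoted by $\Delta$, and $\Delta(B)$ is the subgroup of those supported in $B$. Conjugation preserves supports, so $\Delta(B)$ is normal in $\C$. Let $\C_B$ be the group of restrictions of codewords to $B$. The {\em rate} of $\C$ is its entropy
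\[
\log q=\lim_{N} N^{-d}\log|\C_{[1,N]^d}|=\inf_N N^{-d}\log|\C_{[1,N]^d}| .
\]

A {\em period lattice} is a lattice $\Lambda=N\Z^d$. For a finite set $A$ we call $A^\Lambda$ a {\em full shift}, and its closed $\Lambda$-invariant subsets {\em subshifts}. By grouping symbols, a full shift over $\Lambda$ is also a full shift over any period lattice contained in $\Lambda$. A map between subshifts has {\em period $N$} if it is continuous and commutes with $N\Z^d$. It is {\em periodic} if it has some period. By compactness, such a map computes each output symbol from a window of fixed size, and if it is bijective then so does its inverse. Two subshifts are {\em equivalent} if there is a periodic bijection between them.

\begin{definition}
An {\bf encoder} for $\C$ is a periodic surjection $E:A^\Lambda\to\C$, where $A$ has a distinguished symbol $0$ and the zero input is mapped to the trivial codeword. It has {\bf full rate} if $|A|=q^{N^d}$, and it is {\bf invertible} if it is bijective. It is {\bf noncatastrophic} if
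\begin{enumerate}
\item every word of $\Delta$ has a finitely supported input, and
\item every input that vanishes on a half-space and is mapped into $\Delta$ is finitely supported.
\end{enumerate}
\end{definition}

The half-space in 2) takes the place of the assumption in~\cite{KP} that inputs are Laurent series.

\begin{lemma}\label{lem_local}
For every code $\C$ there is an integer $\nu\ge1$ with the following properties. Call a box {\em small} if its sides have at most $\nu+1$ sites.
\begin{enumerate}
\item A configuration is a codeword if its restriction to every small box $B$ lies in $\C_B$.
\item For every box $B$, the group $\Delta(B)$ is generated by codewords supported in small boxes contained in $B$.
\item Every element of $\C_B$ is the restriction of an element of $\Delta(B^{+\nu})$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Part 1) is the theorem of Kitchens and Schmidt~\cite{KS} that group shifts are of finite type.

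For 2) we use the standard Gr\"obner basis argument. The {\em leading site} of a nontrivial word of $\Delta$ is the lexicographically largest site of its support. For $g\ne1$, let $U_g$ be the set of $(a,b)\in{\mathbb N}^{2d}$ for which some codeword supported in $\prod_i[-a_i,b_i]$ has leading site $0$ and value $g$ there. This set is closed upwards, so by Dickson's lemma it has finitely many minimal elements. Choose $\nu\ge a_i+b_i$ for all of these and all $g$. Then for every nontrivial $\delta\in\Delta(B)$ there is a codeword, supported in a small box inside $B$, with the same leading site and the same value there. Divide by it and use induction on the leading site.

For 3), by density the given pattern is the restriction of a word of $\Delta$. Factor this word as in 2) and discard the factors that are trivial on $B$.
\end{IEEEproof}

\begin{definition}
A {\bf cover} of $\C$ with group $\pi$ is a periodic surjection $\rho:X\to\C$ from a subshift $X$, whose fibres are the orbits of a free action of a finite abelian group $\pi$ by periodic maps. We write the action as $x\mapsto x\gamma$.
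\end{definition}

\begin{lemma}\label{lem_lift}
Let $d=2$ and let $\rho:X\to\C$ be a cover with group $\pi$.
\begin{enumerate}
\item There is a constant $w$ such that, if $\rho(x)$ and $\rho(x')$ agree outside a box $B$, then $x$ and $x'\gamma$ agree outside $B^{+w}$ for a unique $\gamma\in\pi$.
\item Every periodic map $f$ from a full shift to $\C$ equals $\rho\tilde f$ for a periodic map $\tilde f$ into $X$. The lift $\tilde f$ is unique up to a constant element of $\pi$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\Lambda$ be a common period lattice. By compactness there is a finite window on which $x$ and $x\gamma$ differ for all $x$ and all $\gamma\ne1$. Partition $X$ according to the patterns that the points $x\gamma$, $\gamma\in\pi$, show in this window. The group $\pi$ permutes the parts freely. Hence there is a locally constant $a:X\to\pi$ with $a(x\gamma)=a(x)\gamma$. Put $a_v(x)=a(\sigma^vx)$ for $v\in\Lambda$.

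The map $x\mapsto(\rho(x),(a_v(x))_v)$ is periodic and injective, so $x$ can be read from its image through a finite window. For adjacent $v,v'\in\Lambda$ the ratio $a_v/a_{v'}$ is constant on fibres, so it is a finite-window function of $\rho(x)$. In the situation of 1), it follows that $a_v(x)/a_v(x')$ is constant outside a fixed enlargement of $B$, because the complement of a box is connected. This proves 1).

For 2), choose $x^0$ with $\rho(x^0)=f(0)$. The lattice $\Lambda$ moves $x^0$ within a finite fibre, so after shrinking $\Lambda$ it fixes $x^0$. For a finitely supported input $y$, let $\tilde f(y)$ be the unique point over $f(y)$ that agrees with $x^0$ outside a finite set. By 1), changing $y$ at one site changes $\tilde f(y)$ only within a fixed distance of that site. So $\tilde f$ has a finite window and extends to all inputs. Two lifts differ by a continuous $\pi$-valued function that is invariant under a period lattice. Since a full shift has a dense orbit, this function is constant.
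\end{IEEEproof}

\section{Encoders for two-dimensional group codes}\label{sec_main}

Let $\pi$ be a finite abelian group and $A$ a finite set. Then $\pi$ acts on $(\pi\times A)^\Lambda$ by multiplying all $\pi$-symbols by the same element. An orbit is described by the $A$-symbols together with the ratios of the $\pi$-symbols at adjacent sites. We therefore call the quotient a {\em differential code}. Our first main result is that, up to equivalence, there are no other codes in the plane.

\begin{theorem}\label{thm_normal}
Let $\C$ be a two-dimensional code over a finite group. Then there exist a period lattice $\Lambda=N\Z^2$, a finite abelian group $\pi$, a finite set $A$ and an encoder
\[
E:(\pi\times A)^\Lambda\to\C
\]
whose fibres are exactly the orbits of $\pi$.
\end{theorem}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

\begin{theorem}\label{thm_class}
Let $\C$, $E$, $N$ and $\pi$ be as in Theorem~\ref{thm_normal}.
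\begin{enumerate}
\item Every cover of $\C$ whose domain is equivalent to a full shift has group isomorphic to $\pi$. We may thus write $\pi=\pi(\C)$.
\item Every encoder that is a cover, in particular $E$, is noncatastrophic and has full rate.
\item Under any encoder for $\C$, every codeword has at least $|\pi(\C)|$ inputs. Hence $\C$ has an invertible encoder if and only if $\pi(\C)$ is trivial.
\item Two two-dimensional codes, over possibly different groups, are equivalent if and only if they have the same rate and isomorphic groups $\pi$.
\item For every multiple $L$ of $N$, exactly $|\pi(\C)|\,q^{L^2}$ codewords are fixed by $L\Z^2$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
1) Let $\rho:X\to\C$ be such a cover, with group $\pi'$. By Lemma~\ref{lem_lift} there are periodic maps $F,F'$ with $\rho F=E$ and $EF'=\rho$. Uniqueness of lifts gives $F(x\gamma)=F(x)\alpha(\gamma)$ for a homomorphism $\alpha:\pi\to\pi'$. In the same way $F'$ gives $\alpha':\pi'\to\pi$. The map $F'F$ is a lift of $E$, so it is multiplication by a constant, and $\alpha'\alpha$ is the identity. By symmetry so is $\alpha\alpha'$.

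2) Let $u$ be an input that is mapped into $\Delta$. By Lemma~\ref{lem_lift}, some $u\gamma$ is finitely supported, and it is an input for the same codeword. Outside a finite set, $u$ agrees with the periodic point $0\gamma^{-1}$. If $u$ vanishes on a half-plane then this periodic point is zero, so $\gamma=1$. For the rate, the proof of Lemma~\ref{lem_lift} shows that the input on a box $B$ is determined by the codeword on a fixed enlargement of $B$ and one element of the group of the cover. So inputs and codewords have the same entropy.

3) Lift the given encoder through $E$, and let $Y$ be the image of the lift. The finitely many closed sets $Y\gamma$ cover $(\pi\times A)^\Lambda$, so $Y$ has nonempty interior. It then contains a point with dense orbit and is the whole full shift. Thus the lift is surjective, and the claim follows.

4) An equivalence preserves the rate, and it preserves $\pi$ by 1). For the converse, let $\Lambda'=L\Z^2\subset\Lambda$, and tile $\Lambda$ by the $\Lambda'$-translates of a square with a corner at $0$. In each tile, divide all other $\pi$-symbols by the one at that corner. This rewrites $E$ as an encoder on $(\pi\times A')^{\Lambda'}$ whose fibres are again the $\pi$-orbits. By 2), $|\pi||A'|=q^{L^2}$. For a common multiple $L$, both codes are therefore equivalent to the same differential code.

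5) An orbit in $(\pi\times A')^{\Lambda'}$ is fixed by $\Lambda'$ exactly when its points satisfy $\sigma^vx=x\chi(v)$ for a homomorphism $\chi:\Lambda'\to\pi$. There are $|\pi|^2$ such homomorphisms, each with $q^{L^2}$ solutions, and each orbit has $|\pi|$ points.
\end{IEEEproof}

\begin{example}
Over $\Z_m$, the matrix $G(z)=[\,1-z_1\;\;\;1-z_2\,]$ generates the differential code with $\pi=\Z_m$. Its one-dimensional counterpart $1-z$ generates all sequences, so there the ambiguity disappears with a change of encoder. In the plane, every encoder gives each codeword at least $m$ inputs, whatever its rate, period or window size.
\end{example}

\section{Encoders for ring codes in any dimension}\label{sec_ring}

In this section $\G$ is abelian and written additively. This includes the linear codes over any finite ring. Let $D=\Z[z_1^{\pm1},\dots,z_d^{\pm1}]$. The {\em dual module} $M$ of $\C$ is its character group. It is a finitely generated $D$-module that is annihilated by a positive integer. Conversely, for such a module we write $X(M)=\mathrm{Hom}(M,\Q/\Z)$, so that $\C=X(M)$. For the code~(\ref{eq_code}), $M$ is isomorphic to the column module $G(z)R^n\subset R^k$. Projective dimension over $D$ is denoted by $\pd$.

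\begin{theorem}\label{thm_ring}
Let $\C$ be a $d$-dimensional code over a finite abelian group, with rate $\log q$ and dual module $M$. The following are equivalent.
\begin{enumerate}
\item $\C$ has an invertible encoder.
\item $\C$ has an invertible encoder of period $N$ for every sufficiently large $N$.
\item For every $N$, exactly $q^{N^d}$ codewords are fixed by $N\Z^d$.
\item $\pd M\le1$.
\item There is a bijection of period $1$ from the product of $\C$ with some full shift onto a full shift.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

The number in 3) is the size of the tail-biting code on the torus of side $N$. It is never smaller than $q^{N^d}$, by Lemma~\ref{lem_count}. For the code~(\ref{eq_code}), condition 4) says that the module of integer parity checks $\{h\in D^n \mid G(z)h\equiv0 \bmod m\}$ is projective. This can be decided with Gr\"obner bases and Fitting ideals.

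The localization of $D$ at a maximal ideal is regular of dimension $d+1$. By the Auslander--Buchsbaum formula, 4) therefore means that $M$ has depth at least $d$ at every maximal ideal. For $d=1$ this holds for every submodule of $R^k$, in agreement with~\cite{Kit}. Over a finite field $\mathbb F$ it means that $M$ is projective over ${\mathbb F}[z_1^{\pm1},\dots,z_d^{\pm1}]$, and projective modules over this ring are free~\cite{Swan}. We obtain:

\begin{corollary}\label{cor_field}
A linear code over a finite field that has an invertible encoder has a linear invertible encoder of period $1$.
\end{corollary}

We now return to the plane.

\begin{theorem}\label{thm_p2}
Let $d=2$ and let $\C$ be given by~(\ref{eq_code}).
\begin{enumerate}
\item As an abelian group, $\pi(\C)$ is isomorphic to the largest finite submodule $T$ of $R^k/G(z)R^n$.
\item If $m=p^2$ then $\C$ has a noncatastrophic encoder of full rate and period $1$ under which every codeword has exactly $|\pi(\C)|$ inputs.
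\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Let $\bar M\subset R^k$ be the preimage of $T$, so that $\bar M/M=T$. At every maximal ideal, $R^k$ has depth at least $2$. The module $R^k/\bar M$ has depth at least $1$, since it has no nonzero finite submodule. Hence $\bar M$ has depth at least $2$, and $\pd\bar M\le1$.

The group $X=X(\bar M)$ is a code, being a homomorphic image of $(\Z_m^k)^{\Z^2}$. By Theorem~\ref{thm_ring} it is equivalent to a full shift. The restriction map $X\to\C$ is a cover whose group is the character group of $T$. So 1) follows from Theorem~\ref{thm_class}.

For 2) it suffices, again by Theorem~\ref{thm_class}, to find an invertible encoder of period $1$ for $X$. The module $p\bar M\subset\bar M$ has depth at least $1$, so the kernel of $p$ on $\bar M$ has depth at least $2$. This kernel is therefore free over $\Z_p[z_1^{\pm1},z_2^{\pm1}]$, say of rank $a$. Dually, there is a surjective homomorphism $\lambda:X\to(\Z_p^a)^{\Z^2}$ with kernel $pX$. Put
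\[
W=\{(x,y)\in X\times(\Z_{p^2}^a)^{\Z^2} \mid y\bmod p=\lambda(x)\}.
\]
If $(x,y)\in W$ and $py=0$, then $x\in pX$ and so $px=0$. Hence the second projection maps $pW$ bijectively onto $(p\Z_{p^2}^a)^{\Z^2}$. Each coset of $pW$ thus contains exactly one pair in which all entries of $y$ are digits $0,\dots,p-1$. Such a pair is determined by $x$, and every $x\in X$ occurs. This gives a bijection $X\to W/pW$ of period $1$ that fixes $0$. So $W/pW$ is a linear code over $\Z_p$ with an invertible encoder, and Corollary~\ref{cor_field} applies.
\end{IEEEproof}

In the next two examples $a=1-z_1$ and $b=1-z_2$.

\begin{example}
Consider the matrices
\[
G_1=\begin{bmatrix}2&a&b\end{bmatrix},\quad
G_2=\begin{bmatrix}a&b&0\\0&0&1\end{bmatrix},\quad
G_3=\begin{bmatrix}a&b\end{bmatrix},
\]
over $\Z_4$, $\Z_2$ and $\Z_4$, respectively. All three codes have rate $\log4$. Their groups $\pi$ are $\Z_2$, $\Z_2$ and $\Z_4$. So the first two codes are equivalent. The third is not equivalent to any linear code over a field, since for such a code $\pi$ is annihilated by a prime. This cannot happen for $d=1$.
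\end{example}

\begin{example}\label{ex_carry}
Over $\Z_4$, let $G=2I+J$ with
\[
J=\begin{bmatrix}ab&-a^2\\ b^2&-ab\end{bmatrix}.
\]
Over $D$ we have $J^2=0$ and $(2I-J)(2I+J)=4I$. Lifting to the integers shows that $\C=\{c\mid c(2I-J)=0\}$, and that $\Delta\cong D^2/D^2(2I-J)$ is the row module of $G$.

An invertible encoder takes two arrays $v_1,v_2$ with entries in $\{0,1\}$. It computes the array $w=(av_1+bv_2)\bmod2$, again with entries in $\{0,1\}$, and outputs
\[
c=w\,(b,-a)+2\,(v_1,v_2).
\]
Indeed, with $s=ac_1+bc_2$ the parity checks read $2c=s\,(b,-a)$. The output satisfies them with $s=2w$, and this equation recovers $w$ and then $v_1,v_2$. Conversely, for a codeword $s$ is constant modulo $2$, say $s=\epsilon+2w$. Then $c\equiv w\,(b,-a)$ modulo $2$, which forces $\epsilon=0$, and $c$ has the stated form.

This code has no noncatastrophic $p$-encoder. The rows of one would be a $p$-linearly independent $p$-generator sequence spanning $\Delta$. They would filter $\Delta$ with quotients that are free of rank one over $\Z_2[z_1^{\pm1},z_2^{\pm1}]$. As $\det(2I-J)=4$, there would be two rows, and $2\Delta$ would be generated by twice the first. But $2\Delta$ is the row module of $2J$, which is isomorphic to the ideal $(a,b)$ and is not cyclic. So the literal two-dimensional version of the conjecture of~\cite{KP} is false, while the principle behind it is true.
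\end{example}

\section{Conclusions}\label{sec_con}

In the plane, catastrophicity is a property of the encoder, over every finite group. Invertibility is a property of the code. It is governed by one finite abelian group, which together with the rate determines the code up to equivalence. For ring codes in any dimension, counting tail-biting codewords decides whether an invertible encoder exists.

Three questions remain open. The first is whether the conditions of Theorem~\ref{thm_ring} always give an invertible encoder of period $1$. We have shown this for fields, for $\Z_{p^2}$ in the plane, and in general after multiplication by a full shift. The second is whether condition 3) of that theorem also suffices for nonabelian groups when $d\ge3$. The third is the classification for $d\ge3$, where differential codes no longer suffice. For example, the three-dimensional code generated by $[\,1-z_1\;\;\;1-z_2\,]$ over $\Z_m$ has $m^{N^3+N}$ codewords of period $N$, whereas for a differential code the ratio to $q^{N^3}$ is bounded.

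\appendices
\section{}

In this appendix we prove Theorem~\ref{thm_normal}. We construct an extension of $\C$ that is a full shift, and then show that its kernel is finite. Two lemmas are needed.

Let $X$ be a closed $\Lambda$-invariant subgroup of $K^\Lambda$, where $K$ is a finite group. A {\em tower} for $X$ is a chain $X=X_0\supset\dots\supset X_h=\{1\}$ of closed $\Lambda$-invariant subgroups, together with finite groups $Q_j$ and continuous $\Lambda$-equivariant homomorphisms $\varphi_j:X_j\to Q_j^\Lambda$ with kernels $X_{j+1}$. We require that every element of $Q_j^\Lambda$ supported at the origin has a finitely supported preimage. A tower remains a tower when $\Lambda$ is replaced by a smaller period lattice.

Choose such preimages, taking $1$ for $1$. For $y\in Q_j^\Lambda$, let $\psi_j(y)$ be the product, in lexicographic order of $v\in\Lambda$, of the chosen preimage of $y_v$ translated to $v$. At each site only finitely many factors are nontrivial. So $\psi_j$ is a continuous equivariant map into $X_j$ with $\varphi_j\psi_j=\mathrm{id}$.

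\begin{lemma}\label{lem_tower}
If $X$ has a tower then
\begin{equation}\label{eq_tower}
(y_0,\dots,y_{h-1})\mapsto\psi_0(y_0)\cdots\psi_{h-1}(y_{h-1})
\end{equation}
is a periodic bijection from a full shift onto $X$. Suppose further that $\pi$ is a finite central subgroup of $X$, fixed pointwise by $\Lambda$, with $\pi\cap X_1=\{1\}$. Then there is a periodic bijection $X\to(\pi\times A)^\Lambda$ that maps $1$ to the zero input and turns multiplication by $\pi$ into the action of Section~\ref{sec_main}.
\end{lemma}
\begin{IEEEproof}
Given $x\in X$, we must take $y_0=\varphi_0(x)$. Then $\psi_0(y_0)^{-1}x\in X_1$, and so on. Hence~(\ref{eq_tower}) is bijective. Write $y_j(x)$ for the coordinates of $x$.

For $\gamma\in\pi$ the sequence $\varphi_0(\gamma)$ is constant, and this embeds $\pi$ in $Q_0$. After choosing coset representatives, we can write $y_0(x)_v$ as a pair consisting of a representative $b_v(x)$ and an element $a_v(x)\in\pi$. Then $b_v(x\gamma)=b_v(x)$ and $a_v(x\gamma)=a_v(x)\gamma$. For $j\ge1$ define
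\[
y_j'(x)_v=y_j\bigl(x\,a_v(x)^{-1}\bigr)_v .
\]
These symbols do not change when $x$ is replaced by $x\gamma$.

Write $x=tx_j$, where $t$ is the product of the first $j$ factors in~(\ref{eq_tower}) and $x_j\in X_j$. Since $\gamma$ is central, $x\gamma=(t\gamma)x_j$, and so $y_j(x\gamma)=y_j(t\gamma)\,y_j(x)$. Thus $y_j'$ is $y_j$ multiplied by a continuous function of $y_0,\dots,y_{j-1}$. The change of coordinates to $(a,b,y_1',\dots,y_{h-1}')$ is therefore triangular and bijective, and it has the required properties.
\end{IEEEproof}

The second lemma says that a thin arm of a codeword that has a free end can be cut off. We state it for one direction; it holds equally for the other three. Let $\nu$ be as in Lemma~\ref{lem_local}.

\begin{lemma}\label{lem_arm}
For every $w$ there is an $\ell$ with the following property. Let $I$ be an interval of at most $w$ integers, and let $\delta\in\Delta$ be trivial on $(t_0,\infty)\times(I^{+\nu}\setminus I)$. Then some $\eta\in\Delta$ is supported in $(t_0,\infty)\times I$ and agrees with $\delta$ on $(t_0+\ell,\infty)\times I$.
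\end{lemma}
\begin{IEEEproof}
Form a trellis section whose states are the patterns on $\nu$ consecutive columns of $\Z\times I$. Its branches are the patterns on $\nu+1$ consecutive columns which, extended trivially above and below, restrict to an element of $\C_B$ on every small box $B$ in these columns. States and branches form groups. By Lemma~\ref{lem_local}, bi-infinite paths are codewords supported in $\Z\times I$.

Let $P$ be the group of states that have an infinite past and a path to the trivial state. Each state in $P$ has a predecessor and a successor in $P$. So the group of branches within $P$ maps onto $P$ under both endpoint homomorphisms, and all in-degrees and out-degrees in $P$ are equal. A finite connected directed graph with this property is strongly connected. Hence, if $\ell$ is at least the number of states, each state in $P$ is reached from the trivial state in exactly $\ell$ steps.

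The restriction of $\delta$ to $(t_0,\infty)\times I$ is a path that ends in the trivial state. Its first $\ell$ steps contain a cycle, so the state reached after these steps lies in $P$. Replace these steps by a path from the trivial state, and extend trivially to the left. The result is $\eta$.
\end{IEEEproof}

\medskip\noindent{\bf Proof of Theorem~\ref{thm_normal}:}

{\em Step 1: the extension.} Let $V=[0,\nu]^2$. Let $H$ be the normal subgroup of $\Delta$ generated by all $\Delta(B)$ with $B$ a box disjoint from $V$. By Lemma~\ref{lem_local}, $\Delta=H\,\Delta(V^{+\nu})$, so $Q_0=\Delta/H$ is finite.

For $N>3\nu$ and $\Lambda=N\Z^2$, partition the plane into the $\Lambda$-translates of four boxes: the {\em vertex} $V$, the {\em edges} $[\nu+1,N-1]\times[0,\nu]$ and $[0,\nu]\times[\nu+1,N-1]$, and the {\em face} $[\nu+1,N-1]^2$. Let $\Delta_1$ be the normal subgroup generated by all $\Delta(B)$ with $B$ disjoint from every vertex. The finite group $H\cap\Delta(V^{+\nu})$ is contained in a subgroup generated by finitely many of the groups $\Delta(B)$ that define $H$. We can therefore fix $N$ so large that
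\begin{equation}\label{eq_N}
H\cap\Delta(V^{+\nu})\subset\Delta_1 .
\end{equation}

For $\delta\in\Delta$ and $v\in\Lambda$, let $\theta_v(\delta)\in Q_0$ be the class of $\delta$ after translating $v$ to the origin. Embed $\Delta$ in $\C\times Q_0^\Lambda$ by $\delta\mapsto(\delta,(\theta_v(\delta))_v)$, and let $X$ be the closure of the image. The elements of $\Delta$ remain finitely supported in $X$. The projection $X\to\C$ is a surjective homomorphism. We denote its kernel by $\pi$.

{\em Step 2: $X$ has a tower, with preimages in $\Delta$.} Let $\varphi_0$ be the projection to $Q_0^\Lambda$, and let $X_1$ be its kernel. The required preimages lie in $\Delta(V^{+\nu})$, because $V^{+\nu}$ meets no other vertex.

We claim that $\Delta_1$ is dense in $X_1$. By Lemma~\ref{lem_local}, each $\delta\in\Delta$ is a product of an element of $\Delta_1$ and finitely many $\delta_v\in\Delta(v+V^{+\nu})$, one for each of certain $v\in\Lambda$. We have $\theta_v(\delta)=\theta_v(\delta_v)$. If this class is trivial, then $\delta_v\in\Delta_1$ by~(\ref{eq_N}). Now let $\delta$ agree with a given $x\in X_1$ on a large box. The factors $\delta_v$ with $v$ in that box lie in $\Delta_1$, and deleting the others does not affect the middle of the box. This proves the claim.

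Let $\varphi_1$ be the restriction of the codeword to the edges, where the alphabet on an edge $e$ is the group of restrictions of $X_1$ to $e$. Let $X_2$ be the kernel of $\varphi_1$. Each symbol on $e$ comes from an element of $\Delta_1$. By Lemma~\ref{lem_local}, this element is a product of codewords supported in small boxes that avoid the vertices. Such a box meets at most one edge. Indeed, a box that meets a horizontal and a vertical edge, or two edges in line with each other, contains a site of a vertex, and other pairs of edges are too far apart. Keeping only the factors whose boxes meet $e$ gives a preimage that is trivial on all other edges.

For $x\in X_2$ the codeword is trivial on all vertices and edges. A small box meets at most one face. So, by Lemma~\ref{lem_local}, the restriction of the codeword to a face $f$, extended trivially, lies in $\Delta(f)$. Let $\varphi_2$ be the restriction to the faces. It is injective, and the required preimages exist because $\Delta(f)\subset\Delta_1$. This completes the tower.

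{\em Step 3: $\pi$ is finite.} We regard $\pi$ as a closed invariant subgroup of $Q_0^\Lambda$. Suppose that it is infinite. Then it has nontrivial elements that are trivial on arbitrarily large squares centred at the origin. For each of them take the largest such square, and translate an adjacent site with a nontrivial value to the origin. By compactness we obtain $\gamma\in\pi$ with $\gamma_0\ne1$ that is trivial on one of the four open quadrants of $\Lambda$. The four cases are treated alike, so we take the upper right quadrant.

Take the input of $\gamma$ under~(\ref{eq_tower}), make it trivial outside $[-n,n]^2$, and encode it. This gives an element $\delta\in\Delta$. The map~(\ref{eq_tower}) and its inverse have finite windows, and the codeword part of $\gamma$ is trivial. So there is a constant $w$ such that, for all large $n$, we have $\theta_0(\delta)=\gamma_0\neq1$ and the codeword $\delta$ is supported in the broken frame
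\[
\{t \mid n-w\le\|t\|_\infty\le n+w\}\setminus[w,\infty)^2 .
\]

Apply Lemma~\ref{lem_arm} to the half-strip $(-n+w,\infty)\times[n-w,n+w]$ and divide by the resulting word $\eta$. Then do the same for $[n-w,n+w]\times(-n+w,\infty)$. The hypothesis of the lemma holds in both cases because the upper right corner of the frame is missing. What remains of $\delta$ is supported in the union of the strips $|t_1+n|\le w+\ell$ and $|t_2+n|\le w+\ell$, where $\ell$ does not depend on $n$. A third application, to the part of the first strip that lies above the second, leaves a word supported in $t_2\le-n+\ell'$, where $\ell'$ does not depend on $n$.

For large $n$, this last word and the three words $\eta$ are each supported in a box disjoint from $V$. Hence $\delta\in H$, which contradicts $\theta_0(\delta)\ne1$.

{\em Step 4: conclusion.} Since $\pi$ is finite, some period lattice $\Lambda'\subset\Lambda$ fixes it pointwise. The commutator of an element of $\pi$ with an element of $\Delta$ lies in $\pi$ and is finitely supported. Being periodic, it is trivial. As $\Delta$ is dense in $X$, the group $\pi$ is central, and in particular abelian. Clearly $\pi\cap X_1=\{1\}$. Now apply Lemma~\ref{lem_tower} over $\Lambda'$, and compose the inverse of the resulting bijection with the projection $X\to\C$. This is the required encoder. \hfill$\Box$

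\section{}

In this appendix we prove Theorem~\ref{thm_ring}. All modules called $M$, $L$ or $P$ are finitely generated and annihilated by a positive integer. We use the entropy formula of Lind, Schmidt and Ward~\cite{LSW}, which in this case reads $q=\prod_pp^{k_p}$, where $k_p$ is the length of $M$ localized at the prime ideal $pD$.

\begin{lemma}\label{lem_count}
At least $q^{N^d}$ codewords are fixed by $N\Z^d$. Equality holds if and only if $M$ has depth at least $d$ at every maximal ideal that contains $I_N=(z_1^N-1,\dots,z_d^N-1)$.
\end{lemma}
\begin{IEEEproof}
Let $H_i$ be the Koszul homology of $M$ with respect to the generators of $I_N$. These groups are finite, and the number of fixed codewords is $|H_0|=|M/I_NM|$. The Euler characteristic $\prod_i|H_i|^{(-1)^i}$ is multiplicative on exact sequences. It equals $p^{N^d}$ for $S=D/pD$. By taking a finite free resolution, it equals $p^{sN^d}$ for every $S$-module of rank $s$. Hence it equals $q^{N^d}$ for $M$.

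By a theorem of Serre~\cite[Sect.~4.7]{BH}, at each maximal ideal containing $I_N$ the length of $H_0$ is at least the alternating sum of the lengths of all $H_i$. Equality holds exactly when the localization of $M$ is zero or Cohen--Macaulay of dimension $d$. Since $\dim M\le d$, this is the stated depth condition.
\end{IEEEproof}

Now fix a period lattice $\Lambda$ and work over its group ring $D_\Lambda=\Z[\Lambda]$. Call a module {\em good} if its projective dimension over $D_\Lambda$ is at most $1$. The kernel of a surjection between good modules is good. We write $\simeq$ for the existence of a $\Lambda$-equivariant homeomorphism. The next lemma is the only source of nonlinearity in the proof.

\begin{lemma}\label{lem_split}
If $0\to L'\to L\to L''\to0$ is exact and $L''$ is good, then $X(L)\simeq X(L')\times X(L'')$.
\end{lemma}
\begin{IEEEproof}
Let $\cal F$ be the $D_\Lambda$-module of locally constant functions $X(L')\to\Q/\Z$, and let $m>0$ annihilate $L''$. Multiplication by $m$ is surjective on $\cal F$. Since $L''$ is good, it is then surjective on $\mathrm{Ext}^1(L'',{\cal F})$. It is also zero on this group, so the group vanishes.

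Hence the evaluation map $L'\to\cal F$ extends to a homomorphism $\iota:L\to\cal F$. Sending $x\in X(L')$ to the character $l\mapsto\iota(l)(x)$ gives a continuous equivariant section of $X(L)\to X(L')$. The kernel of the latter map is $X(L'')$.
\end{IEEEproof}

Fix a prime $p$, and put $S_\Lambda=D_\Lambda/pD_\Lambda$ and $F=X(S_\Lambda)=\Z_p^\Lambda$. The ring $S_\Lambda$ has global dimension $d$, and its finitely generated projective modules are free~\cite{Swan}.

\begin{lemma}\label{lem_stable}
Let $L$ be good, with a filtration $L=L^0\supset\dots\supset L^r=0$ such that $pL^i\subset L^{i+1}$. Choose a finite free resolution of each $L^i/L^{i+1}$ over $S_\Lambda$. Let $b_0$ and $b_1$ be the total ranks of all the terms in even and in odd positions, respectively. Then $X(L)\times F^{b_1}\simeq F^{b_0}$.
\end{lemma}
\begin{IEEEproof}
We use induction on the largest length of the resolutions. If it is $0$, then all quotients are free over $S_\Lambda$, hence good, and Lemma~\ref{lem_split} gives the claim.

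In general, lift the generators given by the zeroth terms to elements $e_{i,\alpha}\in L^i$, say $n$ in total. They form a $p$-generator sequence: each $pe_{i,\alpha}$ is a $D_\Lambda$-combination of the $e_{j,\beta}$ with $j>i$. Let $P$ be the module with these $n$ generators and only these $n$ relations. Let $P^i$ be spanned by the generators with first index at least $i$. The relation matrix is triangular with diagonal $p$. So $P$ is good, and $P^i/P^{i+1}$ is the zeroth term of the $i$th resolution. In particular $X(P)\simeq F^n$.

The natural map sends each $P^i$ onto $L^i$. Its kernel $L'$ is good. The quotients of the filtration $L'\cap P^i$ are resolved by the remaining terms of the resolutions. By induction, $X(L')\times F^{b_0-n}\simeq F^{b_1}$. By Lemma~\ref{lem_split}, $X(L)\times X(L')\simeq F^n$. Together these give the claim.
\end{IEEEproof}

It remains to remove the factor $F^{b_1}$. We shall see that for $\Lambda=N\Z^d$ it can be made of the order of the surface of a period cell, while the code itself contains a full shift of the order of the volume. For a maximal ideal of $S_\Lambda$ with residue field $\kappa$, put $\beta_j(Q)=\dim_\kappa\mathrm{Tor}_j^{S_\Lambda}(Q,\kappa)$.

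\begin{lemma}\label{lem_betti}
Let $Q$ be a fixed finitely generated module over $S=D/pD$, and let $j\ge1$. Then $\beta_j(Q)=O(N^{d-1})$, uniformly over the maximal ideals of $S_\Lambda$.
\end{lemma}
\begin{IEEEproof}
The module $Q$ has a free submodule whose quotient is annihilated by a nonzero polynomial $f$, and $S$ is free over $S_\Lambda$. So it suffices to prove the bound, for all $j\ge0$, for modules annihilated by $f$.

For $S/fS$ we have $\beta_1=\beta_0$ and $\beta_j=0$ for $j\ge2$. Here $\beta_0$ is the dimension of $\kappa[z_1,\dots,z_d]$ modulo $f$ and the polynomials $z_i^N-\alpha_i$, for certain nonzero $\alpha_i\in\kappa$. This space is spanned by the monomials with exponents below $N$ that are not divisible by the leading monomial of $f$. There are at most $N^{d-1}\deg f$ of them.

For any other module $Q$ annihilated by $f$, take an exact sequence $0\to Q'\to(S/fS)^n\to Q\to0$. Then $\beta_0(Q)\le n\beta_0(S/fS)$ and $\beta_j(Q)\le n\beta_j(S/fS)+\beta_{j-1}(Q')$. Induction on $j$ finishes the proof.
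\end{IEEEproof}

\medskip\noindent{\bf Proof of Theorem~\ref{thm_ring}:}

Every maximal ideal of $D$ has a finite residue field, so it contains $I_N$ for all multiples $N$ of some integer. By Lemma~\ref{lem_count}, conditions 3) and 4) are therefore equivalent, and 4) already follows if the count in 3) holds for all multiples of one integer. An invertible encoder has full rate, so it gives this count for all multiples of its period. Thus 1) implies 4). Comparing entropies and periodic points shows that 5) implies 3). Clearly 2) implies 1).

Now assume 4). Since $\C$ is the product of its primary components, we may assume that $p^rM=0$ and $\C\ne0$. Then $q=p^k$, and $k\ge1$ because $\Delta\neq0$. Lemma~\ref{lem_stable}, with $\Lambda=\Z^d$ and the filtration $p^iM$, gives 5).

To prove 2), let $\Lambda=N\Z^d$. The module $M$ is good over $D_\Lambda$, because $D$ is free over $D_\Lambda$. Let $K=\Delta([1,N]^d)$ and $|K|=p^a$. By Lemma~\ref{lem_local},
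\begin{equation}\label{eq_a}
a\ge k(N-2\nu)^d .
\end{equation}
The $\Lambda$-translates of $K$ have disjoint supports, so $K^\Lambda$ is a closed subgroup of $\C$. Dually there is an exact sequence
\[
0\to L\to M\to \hat K\otimes_\Z D_\Lambda\to0 ,
\]
where $\hat K$ is the character group of $K$. The last term is good. Hence $L$ is good, and Lemma~\ref{lem_split} gives
\begin{equation}\label{eq_split}
\C\simeq X(L)\times F^a .
\end{equation}

Filter the last two modules by powers of $p$, and filter $L$ by $L^i=L\cap p^iM$. The associated graded modules form an exact sequence
\[
0\to\gr L\to\gr M\to S_\Lambda^a\to0 .
\]
The module $\gr M$ has rank $kN^d$ over $S_\Lambda$. By~(\ref{eq_a}), $\gr L$ has rank $O(N^{d-1})$. The sequence splits, so $\beta_j(\gr L)=O(N^{d-1})$ for $j\ge1$ by Lemma~\ref{lem_betti}. The alternating sum of the $\beta_j$ is the rank, so the same bound holds for $j=0$. These bounds pass to each summand $Q=L^i/L^{i+1}$.

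By Forster's theorem~\cite{For}, a finitely generated module over a Noetherian ring of dimension $d$ that needs at most $\beta$ generators at each maximal ideal is generated by $\beta+d$ elements. So $Q$ is a quotient of $S_\Lambda^n$ with $n=O(N^{d-1})$. The kernel $Q'$ satisfies $\beta_0(Q')\le n+\beta_1(Q)$ and $\beta_j(Q')=\beta_{j+1}(Q)$ for $j\ge1$, so the argument can be repeated. The $d$th kernel is projective, hence free. Thus each $Q$ has a free resolution of total rank $O(N^{d-1})$.

Lemma~\ref{lem_stable} now gives $X(L)\times F^{b_1}\simeq F^{b_0}$ with $b_1=O(N^{d-1})$. For all large $N$ we have $b_1\le a$ by~(\ref{eq_a}), and then~(\ref{eq_split}) yields
\[
\C\simeq X(L)\times F^{b_1}\times F^{a-b_1}\simeq F^{a+b_0-b_1}.
\]
The image of the zero input is a codeword fixed by $\Lambda$. Subtracting it gives an invertible encoder of period $N$. \hfill$\Box$

\end{document}
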